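\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\RE}[2]{\mathcal{R}(#1\,\|\,#2)}
\newcommand{\RER}{\mathcal{H}(Q\,\|\,P)}
\newcommand{\PT}{P_{[0,T]}}
\newcommand{\QT}{Q_{[0,T]}}
\newcommand{\FIM}{\mathcal{I}}
\newcommand{\PFIM}{\mathcal{I}_{\mathcal{H}}(P^\theta)}

\title{A short proof of the path-space information bounds\\
for uncertainty quantification and sensitivity analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

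\begin{document}
\maketitle

\begin{abstract}
The error in an expected value caused by a change of stochastic model is controlled by the
goal-oriented divergence of Dupuis, Katsoulakis, Pantazis and Plech\'a\v{c}. The laborious part of
their theory is the linearization of this divergence, which is usually obtained by solving for an
optimal exponential tilt and expanding the solution. In this paper we replace that analysis by one
substitution and the arithmetic--geometric mean inequality. The argument is valid for every value of
the relative entropy, gives the best constant in the remainder, and contains the divergence property.
Together with two known elementary observations, it yields a self-contained proof of the path-space
uncertainty bounds, their representation, and the sensitivity bounds at finite and infinite times.
\end{abstract}

\section{Introduction}\label{intro}

In this paper we give a short proof of the uncertainty quantification (UQ) theorem of Dupuis,
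Katsoulakis, Pantazis and Plech\'a\v{c} \cite{DKPP}. Consider a nominal model $P$, an alternative
model $Q$ at relative entropy $\eta$ from $P$, and an observable $f$ with variance $\sigma^2$ and
centered cumulant generating function $\Lambda$ under $P$. Starting from the inequalities of
\cite{CD,LX},
\begin{equation}\label{intro:uq}
\Xi_-:=\sup_{c<0}\frac{\Lambda(c)+\eta}{c}\;\le\;\E_Q[f]-\E_P[f]\;\le\;
\inf_{c>0}\frac{\Lambda(c)+\eta}{c}=:\Xi_+\,,
\end{equation}
the theorem asserts that $\pm\Xi_\pm$ are divergences, represents $\Xi_\pm$ as values of $\Lambda'$,
and provides the linearization
\begin{equation}\label{intro:lin}
\Xi_\pm=\pm\sigma\sqrt{2\eta}+O(\eta)\,.
\end{equation}
These statements \cite[Theorems 2.7, 2.8, 2.11]{DKPP} hold on path space with all quantities measured
per unit time \cite[Theorems 3.3, 3.6]{DKPP}. They lead to a long-time bound in terms of the relative
entropy rate, and to sensitivity bounds in terms of the path Fisher information matrix
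\cite[Theorems 3.4, 3.7, 3.9]{DKPP}. We prove all of these results. Theorem numbers refer to the
arXiv version of \cite{DKPP}.

Two of the steps already have very short proofs, which we reproduce and do not claim. The bound
\eqref{intro:uq} is the classical entropy inequality, a consequence of $x\le e^x-1$. The
representation says that $\Xi_\pm$ are the slopes of the tangents to $\Lambda$ through $(0,-\eta)$;
we take this picture from Breuer and Csisz\'ar \cite{BC13,BC16}. The cases in which there is no such
tangent are treated in \cite{BC16,DKPR}.

The remaining work lies in \eqref{intro:lin}. In \cite{DKPP} one shows that the optimal $c$ exists and
is unique, expands it by the implicit function theorem, and substitutes the expansion in the
representation. The divergence property has a separate proof by contradiction. The simplest earlier
proof of \eqref{intro:lin} known to us is that of Lam \cite[Theorem 3.1]{Lam}. It also passes through
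the optimizer: it inverts the power series $\eta=c\Lambda'(c)-\Lambda(c)$ and composes the result with
the series of $\Lambda'$, which gives the next coefficient as well. The later accounts \cite{BR,DKPR}
quote \eqref{intro:lin} from these sources.

Our proof of \eqref{intro:lin} does not involve the optimizer. The function
$u=\sigma^2c/(2\Lambda(c))$ differs from $1/c$ by a bounded amount on the \emph{whole} half-line, and
\begin{equation}\label{key}
\frac{\Lambda(c)+\eta}{c}=\Big(\frac{\sigma^2}{2u}+\eta u\Big)+\eta\Big(\frac1c-u\Big)\,.
\end{equation}
The first bracket has minimum $\sigma\sqrt{2\eta}$ over $u>0$, and the last term is the remainder
$O(\eta)$. Thus there is no equation to solve, no series to invert, and no need to show that only small
$c$ matter. The upper estimate obtained in this way is the familiar Bernstein, or sub-gamma, bound
\cite[Section 2.4]{BLM}, which Birrell and Rey-Bellet used for UQ \cite[Section 2.2]{BR}; the smallest
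sub-gamma scale compatible with the true variance is studied in \cite{CW}. What we add, and have not
seen elsewhere, is that \eqref{key} gives the matching lower estimate at the same time. This proves
both \eqref{intro:lin} and the divergence property, and identifies the best constant valid for all
$\eta$.

The representation formulas printed in \cite{DKPP} need some qualifications. The lower bound must use
the negative root of $c\Lambda'(c)-\Lambda(c)=\eta$, and a root need not exist when $\eta$ is large;
both points are accounted for in \cite{BC16,DKPR}. On path space $\Lambda$ must be divided by the time
horizon, and its long-time limit need not be strictly convex. We prove the formulas in corrected form,
and show in Section~\ref{examples} that each correction is necessary.

\section{Information inequalities for a pair of measures}\label{static}

\subsection{Goal-oriented divergence and the UQ bound}

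Let $P,Q$ be probability measures on a measurable space. The relative entropy is
$\RE QP=\E_Q[\log(dQ/dP)]$ if $Q\ll P$, and $+\infty$ otherwise. It is non-negative and vanishes
exactly when $Q=P$. We write $f\in\mathcal E(P)$ if $\E_P[e^{\pm c_0f}]<\infty$ for some $c_0>0$; the
observable need not be bounded. For such $f$ set
\[
\tilde f=f-\E_P[f]\,,\qquad \sigma^2=\Var_P(f)\,,\qquad
\Lambda(c)=\log\E_P[e^{c\tilde f}]\in[0,\infty]\,.
\]
We use only the textbook properties of $\Lambda$, which follow from H\"older's inequality and
differentiation under the integral sign. It is convex, it is smooth on the interior $(c_-,c_+)$ of the
set where it is finite, $\Lambda''>0$ there if $\sigma>0$, and
\begin{equation}\label{taylor}
\Lambda(c)=\tfrac12\sigma^2c^2+O(|c|^3)\qquad\text{as }c\to0\,.
\end{equation}

\begin{definition}
For $\eta\ge0$ let
\begin{equation}\label{xi}
\xi_+(\eta)=\inf_{c>0}\frac{\Lambda(c)+\eta}{c}\,,\qquad
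\xi_-(\eta)=\sup_{c<0}\frac{\Lambda(c)+\eta}{c}\,.
\end{equation}
The goal-oriented divergences are $\Xi_\pm(Q\,\|\,P;f)=\xi_\pm(\RE QP)$.
\end{definition}

Replacing $f$ by $-f$ interchanges $\xi_+$ and $-\xi_-$, so the proofs need only treat $\xi_+$. Note
that $\xi_+$ is non-negative and non-decreasing.

\begin{lemma}[Information inequality]\label{uq}
If $f\in\mathcal E(P)$ and $\eta=\RE QP<\infty$, then $f\in L^1(Q)$ and
\[
\xi_-(\eta)\le\E_Q[f]-\E_P[f]\le\xi_+(\eta)\,.
\]
\end{lemma}

\begin{proof}
Let $r=dQ/dP$ and $\Lambda(c)<\infty$. Since $x\le e^x-1$,
\[
c\tilde f-\Lambda(c)-\log r\le e^{c\tilde f-\Lambda(c)}/r-1\qquad Q\text{-a.s.}
\]
The right side is $Q$-integrable with integral at most $0$, and $\log r\in L^1(Q)$. The choices
$c=\pm c_0$ therefore show that $f\in L^1(Q)$. Integration gives
$c\,\E_Q[\tilde f]\le\Lambda(c)+\eta$, which is also true if $\Lambda(c)=\infty$. Now divide by $c$.
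\end{proof}

\subsection{Linearization and the divergence property}

\begin{theorem}[Linearization]\label{lin}
Let $f\in\mathcal E(P)$ and $\sigma>0$. With the convention $1/\infty=0$, the constant
\begin{equation}\label{B}
B=\sup_{c\ne0}\Big|\frac1c-\frac{\sigma^2c}{2\Lambda(c)}\Big|
\end{equation}
is finite, and
\begin{equation}\label{twosided}
\big|\xi_\pm(\eta)\mp\sigma\sqrt{2\eta}\,\big|\le B\eta\qquad\text{for all }\eta\ge0\,.
\end{equation}
\end{theorem}

\begin{proof}
For $c>0$ put $u(c)=\sigma^2c/(2\Lambda(c))$. By \eqref{taylor}, $1/c-u(c)$ is bounded near $0$. It is
also bounded away from $0$, because $1/c$ and $u$ are non-negative and non-increasing, the latter by
convexity of $\Lambda$. The same applies to $-f$, so $B<\infty$.

Let $\eta>0$. For every $c>0$ with $\Lambda(c)<\infty$, the arithmetic--geometric mean inequality gives
\[
\frac{\Lambda(c)+\eta}{c}=\frac{\sigma^2}{2u(c)}+\frac\eta c
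\;\ge\;\frac{\sigma^2}{2u(c)}+\eta u(c)-B\eta\;\ge\;\sigma\sqrt{2\eta}-B\eta\,.
\]
For the particular choice $1/c=\sigma/\sqrt{2\eta}+B$ we have $u(c)\ge\sigma/\sqrt{2\eta}$, and hence
\[
\frac{\Lambda(c)+\eta}{c}=\frac{\sigma^2}{2u(c)}+\frac\eta c\;\le\;\sigma\sqrt{2\eta}+B\eta\,.
\]
Finally, $0\le\xi_+(0)\le\xi_+(\eta)\to0$ as $\eta\downarrow0$.
\end{proof}

If $\sigma=0$, then $\Lambda$ and $\xi_\pm$ vanish identically and \eqref{twosided} holds with $B:=0$.

\begin{corollary}[Divergence property]\label{div}
Let $f\in\mathcal E(P)$ and $\RE QP<\infty$. Then $\pm\Xi_\pm(Q\,\|\,P;f)\ge0$, and for either sign
equality holds if and only if $Q=P$ or $f$ is $P$-a.s.\ constant.
\end{corollary}

\begin{proof}
If $\sigma>0$, then by \eqref{twosided} the non-decreasing function $\xi_+$ vanishes at $0$ and is
positive for small $\eta>0$, hence for all $\eta>0$. The case $\sigma=0$ was just noted.
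\end{proof}

\subsection{Representation by tangent lines}

Set $\Phi(c)=c\Lambda'(c)-\Lambda(c)$, and let $\Phi_+$ and $\Phi_-$ be its restrictions to $[0,c_+)$
and $(c_-,0]$.

\begin{theorem}[Representation]\label{rep}
Let $f\in\mathcal E(P)$ and $\sigma>0$. Then $\Phi_+$ is strictly increasing and $\Phi_-$ is strictly
decreasing, with ranges $[0,\eta_\pm)$ for some $\eta_\pm\in(0,\infty]$, and
\begin{equation}\label{repr}
\xi_\pm(\eta)=\Lambda'\big(\Phi_\pm^{-1}(\eta)\big)\qquad\text{for }0\le\eta<\eta_\pm\,.
\end{equation}
For $\eta\ge\eta_\pm$, $\xi_\pm(\eta)$ is the limit of $(\Lambda(c)+\eta)/c$ as $c\to c_\pm$ within
$(c_-,c_+)$.
\end{theorem}

\begin{proof}
The first assertion follows from $\Phi(0)=0$ and $\Phi'(c)=c\Lambda''(c)$. For $0<a<c_+$, the graph of
$\Lambda$ lies above its tangent at $a$. That is, $\Lambda(c)+\Phi(a)\ge c\Lambda'(a)$ for all $c$,
with equality at $c=a$. Dividing by $c>0$ gives
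\begin{equation}\label{tangent}
\xi_+(\Phi(a))=\Lambda'(a)\,,
\end{equation}
which together with $\xi_+(0)=0$ is \eqref{repr}. If $\eta\ge\eta_+$, the quotient in \eqref{xi} has
derivative $(\Phi(c)-\eta)/c^2<0$ on $(0,c_+)$. If $c_+$ is finite, the quotient is infinite beyond
$c_+$, and by convexity it cannot jump down at $c_+$.
\end{proof}

\begin{remark}\label{best}
The constant $B$ is optimal; this fact is not used below. Suppose that \eqref{twosided} holds with $b$
in place of $B$, fix $c>0$, and put $\beta=1/c-u(c)$. If $u(c)>0$, then \eqref{key} with
$\eta=\sigma^2/(2u(c)^2)$ gives $\xi_+(\eta)\le\sigma\sqrt{2\eta}+\beta\eta$, so $\beta\ge-b$. This is
trivially true if $u(c)=0$. If $c<c_+$, then \eqref{key} and \eqref{tangent} with $\eta=\Phi(c)$ give
$\xi_+(\eta)\ge\sigma\sqrt{2\eta}+\beta\eta$, so $\beta\le b$. If $c\ge c_+$, letting $\eta\to\infty$
in $\xi_+(\eta)\ge\eta/c_+$ gives $b\ge1/c_+\ge\beta$. Applying this also to $-f$, we get $B\le b$.
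\end{remark}

\section{UQ and sensitivity bounds on path space}\label{path}

\subsection{Finite-time UQ bounds}

Let $\PT$ and $\QT$ be the laws of two processes up to time $T>0$, with $\RE\QT\PT<\infty$, and let
$\F_T\in\mathcal E(\PT)$ be a functional of the path. Time may be discrete or continuous. We write
$\Delta_T=\E_{\QT}[\F_T]-\E_{\PT}[\F_T]$ for the weak error, and set
\[
\Lambda_T(c)=\frac1T\log\E_{\PT}\big[e^{cT\tilde\F_T}\big]\,,\qquad
\sigma_T^2=\frac1T\Var_{\PT}(T\F_T)\,,\qquad
\eta_T=\frac1T\RE\QT\PT\,.
\]
The objects $\xi_{T,\pm}$, $B_T$ and $\Phi_{T,\pm}$ are formed from $\Lambda_T$ and $\sigma_T$ as in
Section~\ref{static}. The path-space divergences of \cite{DKPP} are $\Xi_{T,\pm}=\xi_{T,\pm}(\eta_T)$.

\begin{theorem}[Path-space UQ bounds]\label{main}
{\rm(a)} We have
\begin{equation}\label{path:uq}
\Xi_{T,-}\le\Delta_T\le\Xi_{T,+}\,,\qquad
\big|\Xi_{T,\pm}\mp\sigma_T\sqrt{2\eta_T}\,\big|\le B_T\eta_T\,,
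\end{equation}
where $B_T$ is finite and does not depend on $\QT$. In particular,
\begin{equation}\label{weak}
|\Delta_T|\le\sigma_T\sqrt{2\eta_T}+B_T\eta_T\,.
\end{equation}
Each of $\pm\Xi_{T,\pm}$ is non-negative, and vanishes if and only if $\QT=\PT$ or $\sigma_T=0$. If
$\sigma_T>0$, all conclusions of Theorem~\ref{rep} hold for $\Lambda_T$. Thus
\[
\Xi_{T,\pm}=\Lambda_T'\big(\Phi_{T,\pm}^{-1}(\eta_T)\big)
\]
whenever $\eta_T$ is in the range of the strictly monotone function $\Phi_{T,\pm}$.

{\rm(b)} Suppose that $P$ and $Q$ are discrete-time Markov chains on a Polish space, with kernels $p,q$
and initial laws $\mu,\nu$, and that $\nu$ is stationary for $q$. Then in {\rm(a)}
\begin{equation}\label{chain}
\eta_T=\RER+\frac1T\RE\nu\mu\,,\qquad \RER=\int\RE{q(x,\cdot)}{p(x,\cdot)}\,\nu(dx)\,.
\end{equation}
\end{theorem}

\begin{proof}
Apply Section~\ref{static} to $f=T\F_T$ and divide by $T$. Dividing $\Lambda$, $\sigma^2$ and $\eta$
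by $T$ divides $\Xi_\pm$, $\Phi$ and $\sigma\sqrt{2\eta}$ by $T$, and leaves $B$ unchanged. This proves
(a). Part (b) is the chain rule, which is verified in Appendix~\ref{app:rer}.
\end{proof}

\subsection{Long-time UQ bounds}

Let $\Lambda_\infty=\limsup_{T\to\infty}\Lambda_T$. This function is convex and non-negative, and it
vanishes at $0$. In \cite{DKPP} it is assumed to be a limit, which we do not need. Define
$\xi_{\infty,\pm}$ and $\Phi_\infty$ from $\Lambda_\infty$ as before.

\begin{theorem}\label{long}
Suppose that $\Lambda_\infty$ is finite near $0$, and that the relative entropy rate
$h=\lim_{T\to\infty}\eta_T$ exists and is finite. Then
\[
\xi_{\infty,-}(h)\le\liminf_{T\to\infty}\Delta_T\le\limsup_{T\to\infty}\Delta_T\le\xi_{\infty,+}(h)\,.
\]
If $\Lambda_\infty$ is differentiable at a point $a$ with $\pm a\ge0$ and $\Phi_\infty(a)=h$, then
$\xi_{\infty,\pm}(h)=\Lambda_\infty'(a)$. Moreover, $\Phi_\infty$ is strictly increasing on every
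interval $(0,\bar c)$ on which $\Lambda_\infty$ is differentiable and strictly convex.
\end{theorem}

\begin{proof}
Let $T\to\infty$ in $\Delta_T\le(\Lambda_T(c)+\eta_T)/c$, and then minimize over $c>0$. The identity
\eqref{tangent} used only convexity and a tangent at $a>0$, so it holds for $\Lambda_\infty$. At $a=0$
it holds because $\Lambda_\infty(c)/c$ is non-decreasing. Since $\xi_{\infty,+}$ is non-decreasing,
\eqref{tangent} also shows that $\Phi_\infty$ increases strictly when $\Lambda_\infty'$ does.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{lin} used only convexity and \eqref{taylor}. Hence, if
$\Lambda_\infty(c)=\tau c^2/2+O(|c|^3)$ with $\tau>0$, then
$\xi_{\infty,\pm}(h)=\pm\sqrt{2\tau h}+O(h)$, even if $\Lambda_\infty$ is not differentiable on any
neighborhood of the origin.
\end{remark}

\subsection{Sensitivity bounds}

Let $P^\theta$, $\theta\in\R^k$, be a family of discrete-time Markov chains whose initial laws
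$\mu^\theta$ and kernels have densities $m^\theta(x)$ and $p^\theta(x,y)$ with respect to a fixed
measure $R$. Assume that these densities are $C^3$ in $\theta$. Fix $\theta,v\in\R^k$, and assume that
the likelihood ratio $r_\epsilon=dP^{\theta+\epsilon v}_{[0,T]}/dP^\theta_{[0,T]}$ exists for small
$\epsilon$. Its derivative at $\epsilon=0$ is the score
\[
W=w_0(X_0)+\sum_{t=1}^Tw(X_{t-1},X_t)\,,\qquad
w_0=v^\top\nabla_\theta\log m^\theta\,,\quad w=v^\top\nabla_\theta\log p^\theta\,.
\]
With expectations taken under $P^\theta$, the Fisher information matrices are defined by
\[
v^\top\FIM(P^\theta_{[0,T]})v=\E[W^2]\,,\qquad
v^\top\FIM(\mu^\theta)v=\E[w_0(X_0)^2]\,,\qquad
v^\top\PFIM v=\E[w(X_0,X_1)^2]\,.
\]
The last is the path Fisher information matrix of \cite{PK}, and is used when $\mu^\theta$ is
stationary.

Let $\ell(z)=z\log z-z+1$. Along almost every path, Taylor's formula gives
$2\ell(r_\epsilon)=\epsilon^2W^2+O(|\epsilon|^3)$, and the remainder is $O(\epsilon^4)$ where $W=0$.
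The regularity conditions of \cite{DKPP} postulate dominating functions wherever they are needed,
without listing them. We need the following.

\begin{condition}\label{dom}
The terms of $W$ are square integrable, and $\int p^\theta(x,y)R(dy)=1$ may be differentiated under the
integral sign. For small $\epsilon$ we have $|2\ell(r_\epsilon)-\epsilon^2W^2|\le|\epsilon|^jG$ with
$G\in L^1(P^\theta_{[0,T]})$, where $j=4$ if $W=0$ a.s., and $j=3$ otherwise.
\end{condition}

\begin{theorem}[Sensitivity bounds]\label{sens}
Assume Condition~\ref{dom} for each $T$, and put $J_T=v^\top\FIM(P^\theta_{[0,T]})v/T$.

{\rm(a) (Finite time)} For $\F_T\in\mathcal E(P^\theta_{[0,T]})$, as $\epsilon\to0$,
\begin{equation}\label{fd}
\frac1{|\epsilon|}\Big|\E_{P^{\theta+\epsilon v}_{[0,T]}}[\F_T]-\E_{P^\theta_{[0,T]}}[\F_T]\Big|
\le\sigma_T\sqrt{J_T}+O(|\epsilon|)\,.
\end{equation}
If $\mu^\theta$ is stationary, then
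\begin{equation}\label{add}
J_T=v^\top\Big(\PFIM+\frac1T\FIM(\mu^\theta)\Big)v\,.
\end{equation}

{\rm(b) (Steady state)} Suppose that all the chains are stationary, that $f\in\mathcal E(\mu^\theta)$,
and that the covariances $A_f(n)=\mathrm{Cov}_{P^\theta}(f(X_0),f(X_{|n|}))$ are absolutely summable.
With $\tau(f)=\sum_{n\in\mathbb Z}A_f(n)$,
\begin{equation}\label{steady}
\limsup_{\epsilon\to0}\frac1{|\epsilon|}\big|\E_{\mu^{\theta+\epsilon v}}[f]-\E_{\mu^\theta}[f]\big|
\le\sqrt{\tau(f)}\,\sqrt{v^\top\PFIM v}\,.
\end{equation}
\end{theorem}

In particular, these estimates bound the sensitivity indices, that is, the derivatives at $\epsilon=0$,
whenever the indices exist.

\begin{proof}
For $P=P^\theta$ and $Q=P^{\theta+\epsilon v}$, Condition~\ref{dom} gives
$2\eta_T=\frac2T\E[\ell(r_\epsilon)]=\epsilon^2J_T+O(|\epsilon|^j)$. Hence
$\sqrt{2\eta_T}=|\epsilon|\sqrt{J_T}+O(\epsilon^2)$, whether or not $J_T=0$, and \eqref{weak} becomes
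\eqref{fd}. Formula \eqref{add} is verified in Appendix~\ref{app:fim}.

For (b) take $\F_T=\frac1T\sum_{t=0}^{T-1}f(X_t)$, which lies in $\mathcal E(P^\theta_{[0,T]})$ by
convexity of the exponential. By stationarity and \eqref{fd}, the left side of \eqref{steady} is at most
$\sigma_T\sqrt{J_T}$ for every $T$. As $T\to\infty$, we have $J_T\to v^\top\PFIM v$ by \eqref{add}, and
$\sigma_T^2=\sum_{|n|<T}(1-|n|/T)A_f(n)\to\tau(f)$ by dominated convergence.
\end{proof}

This deduction from the linearized bound follows \cite{DKPP}. As noted there, the infinitesimal form of
\eqref{fd} is also an instance of the Cram\'er--Rao inequality.

\section{Examples}\label{examples}

\subsection{Gaussian and exponential observables}
If $f$ is Gaussian under $P$, then $B=0$ and the linearization is exact. If $f$ is exponential with
mean one, then $\sigma=1$, and for $0\ne c<1$
\[
\Lambda(c)=\int_0^c\frac{t\,dt}{1-t}=\frac{c^2}{2(1-\zeta)}
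\]
for some $\zeta$ between $0$ and $c$. The expression in \eqref{B} equals $\zeta/c\in[0,1]$ for these
$c$, and equals $1/c$ for $c\ge1$. Thus $B=1$, and $|\xi_\pm(\eta)\mp\sqrt{2\eta}|\le\eta$ for all
$\eta\ge0$.

\subsection{Necessity of the corrections to the representation}

\emph{The two branches.} In \cite{DKPP} the lower bound is written as $\Lambda'(-\Phi_+^{-1}(\eta))$.
If $f$ has third cumulant $\kappa_3\ne0$, as a biased coin does, then
$\Phi(c)-\Phi(-c)=\frac23\kappa_3c^3+O(|c|^5)$. Hence $\Phi_-^{-1}(\eta)\ne-\Phi_+^{-1}(\eta)$ for small
$\eta>0$. Since $\Lambda'$ is injective, the printed expression differs from $\xi_-(\eta)$.

\emph{The range of $\Phi$.} Let $P$ and $Q$ be uniform on $[0,1]$ and $[0,\frac14]$, and let $f$ be the
indicator of $[0,\frac12]$. Then $\Lambda(c)=\log\cosh(c/2)$ and $\eta_+=\log2<\RE QP$. Here
$\Xi_+=\frac12$, which is not a value of $\Lambda'$.

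\emph{The normalization in time.} For the average of $T$ independent standard Gaussian variables,
$\Xi_{T,+}=\sqrt{2\eta_T}$. Using $T\Lambda_T$ in place of $\Lambda_T$ in the representation, as printed
in \cite[Theorem 3.3]{DKPP}, would give $\sqrt{2T\eta_T}$.

\emph{The long-time limit.} Let $X_t=X_0$ be a fair random sign, and let $\F_T$ be its time average.
Then $\Lambda_T(c)=\frac1T\log\cosh(cT)\to|c|$, and $\Phi_\infty=0$ on $(0,\infty)$. So the existence of
a finite limit does not make $\Phi_\infty$ strictly increasing.

\section{Conclusions}

The path-space information bounds rest on three elementary facts: $x\le e^x-1$, a convex function lies
above its tangents, and the arithmetic mean dominates the geometric mean. The first two were already
known to give the UQ inequality and its representation. We showed that the third, applied through
\eqref{key}, gives the linearization and the divergence property. The auxiliary results of \cite{DKPP}
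on the smoothness and expansion of the optimizer are then not needed, and the asymptotic remainder is
replaced by an optimal bound that holds at every value of the relative entropy.

\appendix
\section{Relative entropy rate and Fisher information of Markov chains}

Both computations are standard, and are included to keep the proof self-contained.

\subsection{Proof of \eqref{chain}}\label{app:rer}
Since $\QT\ll\PT$, the measure $\nu(dx)q(x,dy)$ has a density $\rho(x,y)$ with respect to
$\mu(dx)p(x,dy)$. Put $\rho_0(x)=\int\rho(x,y)p(x,dy)$. Let $g=\rho/\rho_0$ where
$0<\rho_0<\infty$, and $g=1$ elsewhere. Then $\rho_0=d\nu/d\mu$, and $q(x,dy)=g(x,y)p(x,dy)$ for
$\nu$-a.e.\ $x$. Under $Q$ every $X_t$ has law $\nu$, so
\[
\log\frac{d\QT}{d\PT}=\log\rho_0(X_0)+\sum_{t=1}^T\log g(X_{t-1},X_t)\qquad Q\text{-a.s.}
\]
Each term has a $Q$-integrable negative part, because $z\log z\ge-1/e$, so we may integrate term by
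term. The first term contributes $\RE\nu\mu$. By stationarity, each of the others contributes $\RER$.
\qed

\subsection{Proof of \eqref{add}}\label{app:fim}
Differentiating $\int p^\theta(x,y)R(dy)=1$ gives $\int w(x,y)p^\theta(x,y)R(dy)=0$; here we use that
$\nabla_\theta p^\theta$ vanishes wherever the non-negative function $p^\theta$ does. By the Markov
property, $w(X_{t-1},X_t)$ has conditional mean zero given $X_0,\dots,X_{t-1}$. The terms of $W$ are
therefore orthogonal, and stationarity gives $\E[W^2]=\E[w_0(X_0)^2]+T\,\E[w(X_0,X_1)^2]$. \qed

\end{document}
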